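\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hfill$\square$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Reputation and Competition in Job-Market Matching:\\
A Short Proof of the Long-Game Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When two firms pursue the same star candidate, a good candidate may go unhired. Kleinberg and Oren measured this loss in a $k$-round recruiting game in which each star hire makes the next one easier, and the runner-up candidate has quality $q$. Their main theorem says that the ratio of equilibrium welfare to optimal welfare tends to $(1+2qr)/(1+q)$, where $r=\min\{q,1/2\}$.

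We give a short proof. The lower bound on the ratio takes about a page, and rests on one explicit martingale and a round-by-round comparison with Polya's urn. It needs no structural theory of the equilibrium, and it improves the error term from $O((\log k)^{-1/3})$ to $O(\sqrt{(\log k)/k})$. We also prove the matching upper bound.
\end{abstract}

\section{Introduction}

A firm that trails its rival in reputation can make a safe offer to a good candidate, or it can fight for the best one and hope to catch up. Fighting may pay for the firm, but it leaves the good candidate without a job. Kleinberg and Oren \cite{KO} introduced a model of this trade-off and determined how much welfare is lost over a long sequence of hiring seasons. The purpose of this paper is to give a simpler proof of their result.

\paragraph{Setting up the model.}
Fix $0<q<1$ and let $r=\min\{q,1/2\}$. The game $G_k(1,1)$ has $k$ rounds and two players, each with initial \emph{reputation} $1$. Every round brings a strong candidate of quality $1$ and a weak candidate of quality $q$, and each player makes one offer. A candidate with one offer accepts it. A candidate with two offers picks a player with probability proportional to its reputation, and the other player hires nobody. Hiring the strong candidate adds $1$ to a player's reputation. A player's \emph{utility} is the total quality of its hires.

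The player with the larger reputation is called \emph{higher} and the other \emph{lower}, with player~1 higher in a tie. The theorem concerns the following strategy profile from \cite{KO}.

\begin{definition}\label{def:canon}
The \emph{canonical equilibrium} is defined by backward induction. The higher player always makes its offer to the strong candidate. The lower player makes the offer that maximizes its expected utility over the rest of the game, and chooses the weak candidate when indifferent.
\end{definition}

The \emph{performance ratio} $\rho_k$ is the expected sum of the two utilities under this profile, divided by the optimum $k(1+q)$. Kleinberg and Oren show separately that the profile is subgame perfect, which justifies its name. We will not use that fact, or any other result of \cite{KO}.

\paragraph{Overview of the Results.}
We prove that
\[
\rho_k\ \ge\ \frac{1+2q\bigl(r-6\sqrt{(\ln k)/k}\,\bigr)}{1+q}\quad\text{for all }k\ge3,
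\qquad\text{and}\qquad
\lim_{k\to\infty}\rho_k=\frac{1+2qr}{1+q}.
\]
The inequality implies the finite-$k$ bound of \cite[Theorem 4.6]{KO}, and the limit is \cite[Corollary 4.7]{KO}. The formal argument in \cite{KO} bounds $\rho_k$ from below. For $q<1/2$ the limit also requires a bound from above, which is discussed there only informally, so we include a proof.

The original proof of the lower bound has three layers. It first establishes monotonicity of utilities, subgame perfection and other properties of the equilibrium through a long case analysis. It then compares the game with auxiliary ``$t$-binding'' games. Finally, it bounds the lower player's utility using a binomial distribution function, with the help of an estimate for binomial medians and Hoeffding's inequality.

Two changes remove these layers. First, we bound utility by a moment of the urn's limiting distribution. This is an explicit product, and its properties can be read off directly. Second, we estimate the probability of competition in each round separately, by coupling the actual game with an urn. We therefore never need to know whether a player who gives up will return, or what the higher player would prefer to do. Only the upper bound needs a structural fact, and its proof takes half a page.

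\paragraph{Related Work.}
The only earlier proof we know of is that of \cite{KO}. The connection to urns is due to them. So is the plan of bounding the lower player's utility by a potential function and deducing when it stops competing.

Our potential is the classical moment martingale of Polya's urn; see \cite{Pem} for background on urns. Proposition~\ref{prop:stay} is a case of \cite[Proposition 2.3(2)]{KO}. Our proof of it keeps their idea of interchanging two rounds, but avoids their monotonicity and equilibrium results. Both of its steps have counterparts in the theory of bandits: the optimality of staying with the known arm \cite{BJK,BF}, and the stay-on-a-winner rule \cite{Berry}.

\section{The Canonical Equilibrium and its Recursion}\label{sec:prelim}

We call a round \emph{contested} if both players approach the strong candidate. Otherwise we say that the lower player \emph{yields}. The strong candidate is hired in every round, so the reputations sum to $t+1$ at the start of round $t$. The weak candidate is hired exactly in the uncontested rounds. Hence, if $N$ is the number of contested rounds,
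\begin{equation}\label{eq:ratio}
\rho_k=1-\frac{q}{1+q}\cdot\frac{\E N}{k}.
\end{equation}

A \emph{state} $s$ consists of the number $m\ge 0$ of remaining rounds and two positive integer reputations. Fix either player, let $a$ be its reputation, and let $n$ be the sum of the reputations. The player's \emph{share} is $p=p(s)=a/n$. Write $s^+$ for the next state if this player hires the strong candidate, and $s^-$ for the next state if its opponent does.

The player's \emph{surplus} $v(s)$ is its expected utility over the remaining $m$ rounds, minus $mq$. Thus $v(s)\le m(1-q)$, and $v(s)=0$ when $m=0$. For $m\ge1$, a contest at $s$ gives the player surplus
\begin{equation}\label{eq:c}
c(s)=p-q+p\,v(s^+)+(1-p)\,v(s^-),
\end{equation}
while yielding gives it $v(s^-)$. Definition~\ref{def:canon} therefore says that for the lower player
\begin{equation}\label{eq:lower}
v(s)=\max\{c(s),\,v(s^-)\},\qquad\text{and $s$ is contested if and only if } c(s)>v(s^-).
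\end{equation}
A player who is lower at $s$ is also lower at $s^-$, so by induction \emph{the lower player's surplus is nonnegative}.

The next proposition is used only for the upper bound on $\rho_k$. It is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:stay}
Let $q<1/2$. Then both players have nonnegative surplus at every state, and a player who yields at a state also yields in all remaining rounds.
\end{proposition}

\paragraph{Comparison with an Urn Process.}
Polya's urn starts with one red and one blue ball. Each step adds a ball whose color is that of a uniformly drawn ball. We use two standard facts. When the urn has $t+1$ balls, the number of red balls is uniform on $\{1,\dots,t\}$; this is immediate by induction on $t$. Also, the fraction of red balls converges almost surely to a limit that is uniform on $[0,1]$ \cite[Theorem 2.1]{Pem}.

Let $L_t$ be the smaller reputation at the start of round $t$. Take independent uniform variables $U_1,U_2,\dots$ in $[0,1]$, and let the lower player win a contest in round $t$ when $U_t<L_t/(t+1)$. Then $L_{t+1}=L_t+1$ if
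\[
\text{round $t$ is contested,}\qquad U_t<\frac{L_t}{t+1},\qquad\text{and}\qquad 2L_t<t+1,
\]
and $L_{t+1}=L_t$ otherwise. Define $L_t^*$ for all $t\ge 1$ by the same rule and the same variables $U_t$, starting from $L_1^*=1$, but with every round contested. The process $L^*$ is distributed as the smaller of the two color counts in the urn. Moreover,
\begin{equation}\label{eq:couple}
L_t\le L_t^*\qquad\text{for all }t\le k.
\end{equation}
Indeed, both processes move in steps of $0$ or $1$, and when they are equal $L$ can increase only if $L^*$ does.

\section{Analyzing the Limit of Long Games}\label{sec:limit}

By \eqref{eq:ratio}, our task is to show that $\E N/k\to1-2r$. The reason is that the lower share in the urn is nearly uniform on $[0,1/2]$, and the lower player competes roughly when its share exceeds $r$. Subsection~\ref{sub:yield} shows that it yields when its share is noticeably below $r$, and Subsection~\ref{sub:count} turns this into a bound on $\E N$. Subsection~\ref{sub:compete} proves the converse, and Subsection~\ref{sub:wrap} collects the results.

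\subsection{When must the lower player yield?}\label{sub:yield}

Fix a player and an integer $j\ge1$, and define
\[
\phi(s)=\prod_{i=0}^{j-1}\frac{a+i}{r\,(n+i)}.
\]
For intuition, this is $\E[(\Theta/r)^j]$, where $\Theta$ is the player's limiting share if the players compete forever. A high moment of this kind is small when the player has little hope of reaching share $r$. From the product we get $\phi(s^-)=\frac{n}{n+j}\,\phi(s)$ and $\phi(s^+)=\frac{a+j}{a}\cdot\frac{n}{n+j}\,\phi(s)$. Hence
\begin{equation}\label{eq:mart}
\phi(s^-)\le\phi(s)\qquad\text{and}\qquad p\,\phi(s^+)+(1-p)\,\phi(s^-)=\phi(s).
\end{equation}

\begin{lemma}\label{lem:pot}
At every state, $v(s)\le m\,\phi(s)$. If $m\ge1$, then also $c(s)\le p-q+(m-1)\,\phi(s)$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. The bound on $c(s)$ follows from \eqref{eq:c}, the induction hypothesis and \eqref{eq:mart}.

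If $p\ge r$, then every factor of $\phi(s)$ is at least $1$, so $v(s)\le m\le m\,\phi(s)$. If $p<r$, then the player is lower and $p<q$. Both $c(s)$ and $v(s^-)\le(m-1)\,\phi(s^-)$ are then at most $(m-1)\,\phi(s)$, and \eqref{eq:lower} applies.
\end{proof}

\begin{lemma}\label{lem:yield}
Let $k\ge3$. If the lower player's share in round $t$ of $G_k(1,1)$ is at most $r-2\sqrt{(\ln k)/t}$, then it yields in that round.
\end{lemma}
\begin{proof}
Let $g=r-p\ge2\sqrt{(\ln k)/t}$, and note that $g>1/k$ and $n=t+1$. Choose $j=\lceil gn/2\rceil$. Every index $i\le j-1$ is less than $gn/2$, so every factor of $\phi(s)$ is at most
\[
\frac{p+g/2}{r}=1-\frac{g}{2r}\le1-g.
\]
Thus $\phi(s)\le e^{-g^2n/2}\le k^{-2}$. Since $p-q\le -g$, Lemma~\ref{lem:pot} gives $c(s)\le-g+1/k<0\le v(s^-)$. By \eqref{eq:lower}, the player yields.
\end{proof}

\subsection{The Expected Number of Contested Rounds}\label{sub:count}

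\begin{lemma}\label{lem:count}
For $k\ge3$ we have $\E N\le(1-2r)k+12\sqrt{k\ln k}$.
\end{lemma}
\begin{proof}
Fix a round $t$ and let $\alpha=r-2\sqrt{(\ln k)/t}$. If the round is contested, then $L_t^*\ge L_t>\alpha(t+1)$ by \eqref{eq:couple} and Lemma~\ref{lem:yield}. For an urn with $t+1$ balls, this means that the red count lies between $\alpha(t+1)$ and $(1-\alpha)(t+1)$. That count is uniform on $t$ values, so for $\alpha\ge0$,
\[
\Pr[\text{round $t$ is contested}]\le\frac{(1-2\alpha)(t+1)+1}{t}\le1-2\alpha+\frac2t\le1-2r+6\sqrt{\frac{\ln k}{t}}.
\]
For $\alpha<0$ the final bound exceeds $1$, so it still holds. Now sum over $t$, using $\sum_{t\le k}t^{-1/2}\le2\sqrt k$.
\end{proof}

\subsection{When does the lower player keep competing?}\label{sub:compete}

\begin{lemma}\label{lem:compete}
Let $q<1/2$.
\begin{enumerate}
\item A state with $m\ge1$ is contested if the lower player's share exceeds $q$.
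\item For each fixed pair of reputations, the state is contested for all sufficiently large $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:stay}, a player who yields has surplus $0$, and its opponent has the maximum surplus $m(1-q)$. So it suffices to show that the lower player's surplus is positive in both cases. It also follows, together with \eqref{eq:lower}, that $v(s)\ge c(s)$ for both players. Since $p\cdot p(s^+)+(1-p)\cdot p(s^-)=p$, induction on $m$ using \eqref{eq:c} gives
\[
v(s)\ge m(p-q).
\]
This proves part 1.

For part 2, we claim that $v(s)\to\infty$ as $m\to\infty$ with the reputations fixed. If the player's reputation is at least its opponent's, then $p\ge1/2>q$ and the last display applies. Otherwise we use induction on the gap between the reputations. The gap is smaller at $s^+$, and $v(s)\ge c(s)\ge-q+p\,v(s^+)$.
\end{proof}

\begin{lemma}\label{lem:many}
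If $q<1/2$, then $\liminf_{k\to\infty}\E N/k\ge1-2q$.
\end{lemma}
\begin{proof}
Fix $T$, and let $A_T$ be the event that $L_t^*/(t+1)>q$ for all $t>T$. Only finitely many pairs of reputations can occur in the first $T$ rounds. By part 2 of Lemma~\ref{lem:compete}, these rounds are all contested once $k$ is large. On $A_T$, part 1 then shows inductively that $L_t=L_t^*$ and that round $t$ is contested, for every $t\le k$. Hence $\liminf_k\E N/k\ge\Pr[A_T]$.

The events $A_T$ increase with $T$, and $L_t^*/(t+1)$ converges almost surely to a uniform variable on $[0,1/2]$. Therefore $\lim_T\Pr[A_T]\ge1-2q$.
\end{proof}

\subsection{Completing the Proof}\label{sub:wrap}

\begin{theorem}\label{thm:main}
For every $0<q<1$ and $k\ge3$, the performance ratio of $G_k(1,1)$ satisfies
\[
\rho_k\ge\frac{1+2q\bigl(r-6\sqrt{(\ln k)/k}\,\bigr)}{1+q}.
\]
Moreover, $\rho_k\to\dfrac{1+2qr}{1+q}$ as $k\to\infty$.
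\end{theorem}
\begin{proof}
The inequality is Lemma~\ref{lem:count} substituted into \eqref{eq:ratio}. If $q\ge1/2$, the claimed limit is $1$, and $\rho_k\le1$ always holds. If $q<1/2$, then Lemma~\ref{lem:many} and \eqref{eq:ratio} give $\limsup_k\rho_k\le(1+2q^2)/(1+q)$.
\end{proof}

The limit is smallest at $q=\sqrt{1.5}-1$, where it equals $2/(1+\sqrt{1.5})$. We also recover the explicit bound of \cite[Theorem 4.6]{KO}, which is stated there with an additional positive term in the threshold for $k$.

\begin{corollary}
If $\eps>0$ and $k\ge e^{8(r-\eps)/\eps^3}$, then $\rho_k\ge\dfrac{1+2q(r-3\eps-\eps^2)}{1+q}$.
\end{corollary}
\begin{proof}
If $3\eps\ge r$, this follows from $\rho_k\ge1/(1+q)$. Otherwise $r-\eps>2\eps$, so $\ln k>16/\eps^2$, and in particular $k\ge3$. Since $\ln k\le2\sqrt k$, we have $6\sqrt{(\ln k)/k}\le12/\sqrt{\ln k}<3\eps$, and Theorem~\ref{thm:main} applies.
\end{proof}

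\section{Conclusions}

The welfare guarantee in the recruiting game comes from two simple observations. The lower player can always secure $q$ per round, and yielding never raises the lower reputation above its counterpart in the urn. The finer structure of the equilibrium matters only in showing that the guarantee is tight. For $q<1/2$ our proof of tightness gives no rate, and it would be interesting to find the exact order of convergence.

\appendix
\section{Proof of Proposition~\ref{prop:stay}}\label{app}

Let $q<1/2$. The higher player earns at least $1/2$ in expectation in the current round, and the lower player has $v(s)\ge v(s^-)$. By induction on $m$, all surpluses are therefore nonnegative. We now prove two statements together by induction on $m\ge1$, for both players and all reputations:
\begin{enumerate}
\item[(a)] A player who yields at $s$ yields in all remaining rounds.
\item[(b)] $v(s)\ge v(s^-)$.
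\end{enumerate}
For $m=1$ both are immediate, so let $m\ge2$. The main step is the following implication:
\begin{equation}\label{eq:swap}
\text{if $s^-$ is contested, then } c(s)>v(s^-).
\end{equation}
To prove it, note that a win followed by a loss leads to the same state as a loss followed by a win. Call this state $s^{+-}$, write $s^{--}$ for the state after two losses, and consider the affine function
\[
h(z)=z-q+z\,v(s^{+-})+(1-z)\,v(s^{--}).
\]
Since $s^-$ is contested, $h(p(s^-))=v(s^-)$. By (b) at $s^-$, this is at least $v(s^{--})$, which exceeds $h(0)$. So $h$ is strictly increasing. Applying (b) at $s^+$ and at $s^-$ in \eqref{eq:c}, we obtain
\[
c(s)\ge h(p(s))>h(p(s^-))=v(s^-).
\]

\paragraph{Proof of (a).}
A player who yields at $s$ has $c(s)\le v(s^-)$, so $s^-$ is not contested, by \eqref{eq:swap}. This player is still lower at $s^-$. It therefore yields there, and by induction in every later round.

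\paragraph{Proof of (b).}
For the lower player this is part of \eqref{eq:lower}, so consider the higher player. If its opponent yields at $s$, then (a) gives $v(s)=m(1-q)\ge v(s^-)$. We may thus assume that $s$ is contested, so that $v(s)=c(s)$. There are three possibilities at $s^-$.
\begin{itemize}
\item The state $s^-$ is contested. Then \eqref{eq:swap} gives $v(s)>v(s^-)$.
\item The player yields at $s^-$. Then $v(s^-)=0\le v(s)$, by (a).
\item The opponent yields at $s^-$. We show that this is impossible. Denote the opponent's share and surplus by $\bar p$ and $\bar v$. By (a), $\bar v(s^-)=0$, whereas competing at $s^-$ would give it at least $\bar p(s^-)-q$. Hence $\bar p(s)<\bar p(s^-)\le q$. Competing at $s$ therefore gives the opponent
\[
\bar p(s)-q+\bar p(s)\cdot0+(1-\bar p(s))\,\bar v(s^+)<\bar v(s^+).
\]
The right side is what it gets by yielding at $s$, contradicting the assumption that $s$ is contested.\hfill$\square$
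\end{itemize}

\end{document}
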